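\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GraphS}[1]{\mathcal{S}(#1)}
\newcommand{\bd}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\charF}{\operatorname{char}\F}

\begin{document}

\begin{frontmatter}
\title{Excluded Minors for the Representability of\\ Graphical Symplectic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every multigraph $G$ and every field $\F$ of characteristic two, whether Chow's symplectic matroid $\GraphS{G}$ is $\F$-representable. If $|\F|>2$, it is representable if and only if $G$ has none of six explicit graphs, each with at most four vertices and seven edges, as a minor. We also describe the blocks of these graphs and construct the representations. Over $\F_2$ the criterion consists of one excluded minor and a parity condition. Together with Ganguly's theorem for the other characteristics, this answers Sarvepalli's representability question for all graphs and all fields. In particular, $\GraphS{G}$ is representable over some field if and only if it is representable over $\F_3$ or $\F_4$, and representability over any given field can be tested in polynomial time. The results also answer three questions of Ganguly.
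\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Symplectic matroids \cite{BGW} record the nonzero admissible minors of totally isotropic subspaces, much as ordinary matroids record the nonzero minors of arbitrary subspaces. Chow \cite{Chow} constructed from each multigraph $G=(V,E)$ a symplectic matroid $\GraphS{G}$ on $E\sqcup E^*$, which assembles the frame matroids \cite{ZasSigned} of all the signings of $G$. Isotropic subspaces over finite fields define quantum stabilizer codes, and this led Sarvepalli \cite[Sec.~V]{Sarvepalli} to ask for a criterion for the representability of $\GraphS{G}$.

Ganguly \cite{Ganguly} found the criterion in characteristic $\neq2$; in that case no simple graph with a cycle qualifies. In characteristic $2$, the same paper settles two classes: loopless graphs without two vertex-disjoint cycles, and $3$-connected simple graphs. It also gives obstructions, among them all subdivisions of the prism. The general case is left open there, even over large fields \cite[Sec.~9]{Ganguly}. We solve it here.

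\subsection{Main results}\label{subsec:main}

Graphs may have loops and parallel edges, and both are retained when we take minors. The following graphs govern the answer.

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
$O_0$ & two parallel edges, with a loop at each end\\
\midrule
$O_1$ & $K_4$ with a loop at one vertex\\
$O_2$ & a triangle with all edges doubled and a loop at one vertex\\
$O_3$ & a triangle with a loop at every vertex\\
$O_4$ & a triangle with two edges doubled and a loop at each end of the third\\
$O_5$ & a $4$-cycle with three edges doubled\\
$O_6$ & $K_4$ minus an edge, with a loop at each end of the missing edge\\
\bottomrule
\end{tabular}
\end{center}

\begin{enumerate}
\item \emph{Characteristic $2$ with $|\F|>2$.} For every graph $G$, the matroid $\GraphS{G}$ is $\F$-representable if and only if $G$ has none of $O_1,\dots,O_6$ as a minor (Theorem~\ref{thm:main}). So the answer is the same for all these fields. The list is irredundant (Corollary~\ref{cor:minimal}).

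\item \emph{Structure.} Add to a block of $G$ a loop at each vertex from which a cycle outside the block can be reached. Then $G$ avoids the six minors exactly when each such augmented block has no two disjoint cycles or is \emph{bipolar}. The latter means that deleting two suitable vertices $u,v$ leaves a forest in which every tree has exactly one edge to $u$ or exactly one edge to $v$.

\item \emph{The binary field.} $\GraphS{G}$ is $\F_2$-representable if and only if $G$ has no $O_0$ minor and all degrees are even once the bridges are deleted (Theorem~\ref{thm:binary}).

\item \emph{Ganguly's questions.} Items 1 and 2 give the characterization asked for in \cite[Question~9.1]{Ganguly}. The obstruction proposed there does not account for all non-representable graphs, and the answer to \cite[Question~9.2]{Ganguly} on $1$-sums and bridges is negative (Remark~\ref{rem:questions}). Representability is decidable in polynomial time (Corollary~\ref{cor:fields}), which settles \cite[Question~9.3]{Ganguly}.

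\item \emph{Marked vertices.} In characteristic $2$ the classification extends to the minor-closed class of matroids $\GraphS{G,R}$ introduced in \cite{Ganguly} (Corollary~\ref{cor:marked}).
\end{enumerate}

It is not clear in advance that excluded minors should appear, because deleting an edge from a representation usually destroys isotropy. We therefore drop isotropy and study the resulting \emph{models}, which do pass to minors. The six graphs have no model in characteristic $2$. Every graph that avoids them turns out to have an isotropic one when $|\F|>2$.

Several ingredients come from earlier work. Lemmas~\ref{lem:isotropic} and~\ref{lem:triangle} and Proposition~\ref{prop:lift} are versions of results in \cite{Ganguly}, as is the use of flows to obtain isotropy. The frame matroids of individual signed graphs that are binary or quaternary were studied by Gerards \cite{Gerards}, Pagano \cite{Pagano}, and Slilaty and Qin \cite{SlilatyQin}. Our bipolar construction rests on Zaslavsky's gain-graph vectors \cite{ZasIV} and is akin to the representation of cylindrical signed graphs in that theory. The signed-graph results do not decide our problem, since we must represent all signings simultaneously. For instance, every signing of $O_3$ has a quaternary frame matroid: apart from matroid loops, it is a restriction of $M(K_4)$ or of the rank-$3$ whirl.

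\subsection{Paper organization}
Section~\ref{sec:prelim} contains definitions and quoted results. Section~\ref{sec:models} introduces models and reduces the problem to blocks. The obstructions are established in Section~\ref{sec:obstructions}, the constructions in Section~\ref{sec:constructions}, and the structure theorem in Section~\ref{sec:structure}. Section~\ref{sec:classification} combines them, and Section~\ref{sec:open} lists two open problems. No proof uses a computer.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, minors and blocks}

Graphs are finite. Loops and pairs of parallel edges count as cycles, and \emph{disjoint} means vertex-disjoint. We say that a vertex set is connected, or contains a cycle, if the subgraph it induces does. We write $G^\circ$ for $G$ with its loops and bridges deleted.

A \emph{minor} is obtained by deleting edges and isolated vertices and contracting non-loop edges. We exhibit minors by listing disjoint connected \emph{branch sets}, and contracting a spanning tree of each. A branch set that contains a cycle then provides a loop, and two edges between the same two branch sets provide a doubled edge. In a connected graph, any two disjoint nonempty connected sets extend to a partition of the vertex set into two connected sets.

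A graph is \emph{$2$-connected} if it is connected, remains so after deleting any one vertex, and has a cycle that is not a loop. Such a graph has no bridge. A \emph{cyclic block} of $G$ is a maximal loopless $2$-connected subgraph.

\begin{definition}[Augmented blocks]\label{def:augmented}
Let $B$ be a cyclic block of $G$. Distinct vertices of $B$ lie in distinct components of $G\setminus E(B)$. The graph $B^+$ is obtained from $B$ by adding one loop at each vertex whose component of $G\setminus E(B)$ contains a cycle.
\end{definition}

Using these components as branch sets shows that $B^+$ is a minor of $G$.

\begin{definition}[Bipolar graphs]\label{def:bipolar}
A graph $G$ is \emph{bipolar} if it has distinct vertices $u,v$, its \emph{poles}, such that every component of $G-\{u,v\}$ is a tree with exactly one edge to $u$ or exactly one edge to $v$.
\end{definition}

\subsection{Chow's matroid and its representations}

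Let $E^*=\{e^*:e\in E\}$ be a disjoint copy of $E$. A set $S\subseteq E\sqcup E^*$ is \emph{admissible} if it contains no pair $\{e,e^*\}$. Then $G[S]$ is the spanning subgraph whose edges are the $e$ with $e\in S$ or $e^*\in S$, and edges of the second kind are \emph{starred}. The set $S$ is \emph{independent} in $\GraphS{G}$ if each component of $G[S]$ is either a tree, or has exactly one cycle and an odd number of starred edges on that cycle. The maximal independent sets are the bases of a symplectic matroid; see \cite{Chow}, and \cite[Cor.~3.5]{Ganguly} for graphs with loops.

A symplectic matroid of rank $k$ on $E\sqcup E^*$ is \emph{$\F$-representable} if there is a matrix $[X\mid Z]$ over $\F$ with $k$ independent rows and $XZ^T=ZX^T$ whose nonsingular admissible $k$-sets of columns are exactly the bases. If $x_e$ and $z_e$ are the columns of $e$ and $e^*$, the condition $XZ^T=ZX^T$ says that
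\begin{equation}\label{eq:isotropy}
 \sum_{e\in E}x_e\wedge z_e=0 .
\end{equation}

The next theorem is used only for the parity condition in Theorem~\ref{thm:binary} and for statements involving characteristic $\ne2$.

\begin{theorem}[Ganguly {\cite[Thms.~4.1 and~5.1]{Ganguly}}]\label{thm:ganguly}
Let $G$ be a graph.
\begin{enumerate}
\item If $\GraphS{G}$ is $\F_2$-representable, then all degrees in $G^\circ$ are even.
\item If $\charF\neq2$, then $\GraphS{G}$ is $\F$-representable if and only if every edge of $G^\circ$ is parallel to another edge.
\end{enumerate}
\end{theorem}

\subsection{Flows and gains}

From now on $\charF=2$ unless we say otherwise. Angle brackets denote linear span. Let $\one_s\in\F^V$ be the unit vector of a vertex $s$. For an edge $e$ with ends $s,t$ put $\bd_e=\one_s+\one_t$, which is zero if $e$ is a loop. An \emph{$\F$-flow} is a vector $\lambda\in\F^E$ with $\sum_e\lambda_e\bd_e=0$. It is \emph{nowhere-zero} if all $\lambda_e\ne0$. Flows with values in $\mathbb{Z}_2^2$ are defined by the same conservation law.

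Suppose that each edge $e$ has a direction and a \emph{gain} $g_e\in\F^\times$. The gain of a walk is the product of the $g_e^{\pm1}$ over its edges, with exponent $-1$ on edges traversed backwards.

\begin{lemma}[Zaslavsky \cite{ZasIV}]\label{lem:gain}
Assign the vector $\one_s+g_e\one_t$ to each edge $e$ directed from $s$ to $t$. The vectors of an edge set are linearly independent if and only if each of its components is a tree or has exactly one cycle, whose gain is not $1$.
\end{lemma}

\section{Models and the reduction to blocks}\label{sec:models}

\begin{definition}[Models]\label{def:model}
A \emph{model} of a symplectic matroid on $E\sqcup E^*$ assigns vectors $x_e$ to $e$ and $z_e$ to $e^*$, in some vector space over $\F$, so that an admissible set is independent if and only if its vectors are linearly independent. The model is \emph{isotropic} if \eqref{eq:isotropy} holds. A model of a graph $G$ is a model of $\GraphS{G}$.
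\end{definition}

In any model of $G$ we have $x_\ell=0$ and $z_\ell\neq0$ for each loop $\ell$. The following is essentially \cite[Lemma~3.1]{Ganguly}.

\begin{lemma}\label{lem:isotropic}
A symplectic matroid is $\F$-representable if and only if it has an isotropic model over $\F$.
\end{lemma}
\begin{proof}
Consider any vectors satisfying \eqref{eq:isotropy}, with span $U$. Write $y_a$ for the vector of an element $a$, and put $e^{**}=e$. Let $I$ be a maximal admissible set with independent vectors, and let $U'$ be their span. By maximality, both vectors of every pair that misses $I$ lie in $U'$. Hence $\sum_{a\in I}y_a\wedge y_{a^*}\in\bigwedge^2U'$. Passing to $(U'\wedge U)/\bigwedge^2U'\cong U'\otimes(U/U')$ and using the independence of the $y_a$, we get $y_{a^*}\in U'$ for all $a\in I$. Thus $U'=U$.

So the admissible sets with independent vectors are exactly the subsets of admissible bases of $U$. It follows that the columns of a representation form a model, and that an isotropic model, written in a basis of its span, is a representation.
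\end{proof}

\begin{lemma}[Minors]\label{lem:minors}
If $G$ has a model over $\F$, then so does every minor of $G$. For a non-loop edge $e$, a model of $G/e$ is obtained by reducing the vectors of the other edges modulo $x_e$.
\end{lemma}
\begin{proof}
To delete an edge, omit its two vectors. Contracting an unstarred non-loop edge $e$ changes neither the number of cycles in a component containing $e$ nor their starred edges. So $S$ is independent in $\GraphS{G/e}$ if and only if $S\cup\{e\}$ is independent in $\GraphS{G}$.
\end{proof}

\begin{proposition}[Blocks]\label{prop:blocks}
If $B^+$ has an isotropic model over $\F$ for every cyclic block $B$ of $G$, then so does $G$.
\end{proposition}
\begin{proof}
We use induction on $|V|$. Taking direct sums, we may assume that $G$ is connected. If an edge $e$ has an end of degree one, delete that end, apply induction, and let $x_e=z_e$ be a new basis vector. So assume that no vertex has degree one.

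Suppose that $G=G_1\cup G_2$, where the $G_i$ are connected, edge-disjoint, have at least two vertices each, and share exactly one vertex $v$. Each $G_i$ contains a cycle, since otherwise it has a leaf other than $v$. Let $G_i'$ be $G_i$ with a new loop $\ell_i$ at $v$. Every cyclic block $B$ of $G'_i$ is a cyclic block of $G$ with the same $B^+$. By induction, $G_i'$ has an isotropic model in a space $U_i$.

We form the parallel connection of these models. In
\[ U=(U_1\oplus U_2)/\langle z_{\ell_1}-z_{\ell_2}\rangle \]
the spaces $U_1$ and $U_2$ embed and intersect in $\langle q\rangle$, where $q$ is the common image of the $z_{\ell_i}$. Let $S=S_1\cup S_2$ be admissible, with $S_i$ on the edges of $G_i$. Its vectors are independent if and only if those of each $S_i$ are independent and $q$ does not lie in both spans. For independent $S_i$, the span contains $q$ exactly when the component of $G_i[S_i]$ at $v$ has a cycle. Also, $S$ is independent in $\GraphS{G}$ if and only if both $S_i$ are independent and these two components do not both have cycles. So we have a model of $G$. It is isotropic because $x_{\ell_1}=x_{\ell_2}=0$.

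It remains to treat graphs with no such decomposition. If $G$ has one vertex, or has two vertices joined by a single edge $e$, give each loop $\ell$ at a vertex $s$ the vectors $x_\ell=0$, $z_\ell=\one_s$, and put $x_e=z_e=\bd_e$. Otherwise $G$ is $2$-connected and arises from a graph $B^+$ by repeating loops. Give each repeated loop the vectors of the original.
\end{proof}

\section{The obstructions}\label{sec:obstructions}

Fix a model of a graph, not necessarily isotropic, and put $L_e=\langle x_e,z_e\rangle$.

\begin{lemma}\label{lem:lines}
Let $e$ be a non-loop edge on a cycle.
\begin{enumerate}
\item $\dim L_e=2$.
\item If $f\ne e$ is parallel to $e$, then $L_e=L_f=\langle x_e,z_f\rangle$.
\item Let $\ell$ be a loop at one end of $e$. If another edge is parallel to $e$, or if there is a loop at the other end of $e$, then $z_\ell\in L_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The span of the unstarred vectors of the other edges of the cycle contains $x_e\neq0$ but not $z_e$. (2) The sets $\{e,f\}$ and $\{e^*,f^*\}$ are minimal dependent. (3) In the first case $\{e,f^*\}$ is independent and $\{e,f^*,\ell^*\}$ is dependent. In the second, let $\ell'$ be the other loop. The set $\{\ell^*,\ell'^*\}$ is independent, and becomes dependent on adding $e$ or $e^*$. So $L_e=\langle z_\ell,z_{\ell'}\rangle$ by (1).
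\end{proof}

The characteristic enters through the next lemma, which is the Fano property of a complete quadrilateral. It is a coordinate-free form of \cite[Lemma~6.4]{Ganguly}.

\begin{lemma}[The centre of a triangle]\label{lem:triangle}
Let $\Delta$ be a triangle with edges $a,b,c$, and put $\Pi_\Delta=L_a+L_b+L_c$.
\begin{enumerate}
\item $\Pi_\Delta$ has dimension $3$ and is spanned by the vectors of $\{a^*,b,c\}$. For a loop $\ell$, we have $z_\ell\in\Pi_\Delta$ if and only if $\ell$ is at a vertex of $\Delta$. If an edge $e$ has exactly one of its two ends on $\Delta$, then $x_e\notin\Pi_\Delta$.
\item Any two of $L_a,L_b,L_c$ intersect in the same one-dimensional subspace, which we call the \emph{centre} of $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale so that $x_a+x_b+x_c=0$, and let $P$ be the two-dimensional span of these vectors. None of $z_a,z_b,z_c$ lies in $P$. The sets $\{a^*,b^*,c\}$ and $\{a^*,b,c^*\}$ are minimal dependent, so after rescaling $z_b$ and $z_c$ we have
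\[ z_b=z_a+\beta x_c,\qquad z_c=z_a+\gamma x_b\qquad(\beta,\gamma\neq0). \]
Hence $\Pi_\Delta=P\oplus\langle z_a\rangle$. The rest of (1) follows by adding $\ell^*$ or $e$ to $\{a^*,b,c\}$.

Since $\{a,b^*,c^*\}$ is minimal dependent, $x_a=x_b+x_c$ lies in $\langle z_b,z_c\rangle\cap P$. This space is spanned by $z_b-z_c=\beta x_c-\gamma x_b$. In characteristic $2$ we conclude that $\beta=\gamma$, and therefore
\[ z_a+\beta x_a=z_b+\beta x_b=z_c+\beta x_c\neq0 . \]
The spaces $L_a,L_b,L_c$ are distinct because they meet $P$ in distinct subspaces. This proves (2).
\end{proof}

\begin{theorem}\label{thm:obstructions}
None of $O_1,\dots,O_6$ has a model over a field of characteristic $2$, and $O_0$ has no model over $\F_2$.
\end{theorem}
\begin{proof}
In each case suppose that a model exists. We name edges and triangles by their vertices, as Lemma~\ref{lem:lines}(2) allows.

\emph{The graph $O_0$.} Let $e,f$ be the parallel edges and $\ell,\ell'$ the loops. In $\{e,f^*,\ell^*,\ell'^*\}$ any two elements are independent and any three are dependent. This is impossible over $\F_2$.

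\emph{The graph $O_1$.} Let the vertices be $1,2,3,4$, with the loop $\ell$ at $1$. The spaces $\Pi_{123}$ and $\Pi_{124}$ are distinct, since only the second contains $x_{14}$. So they intersect in $L_{12}$, and $z_\ell\in L_{12}$. In the same way $z_\ell\in L_{13}$. Thus $z_\ell$ lies in the centre of $123$, and so in $L_{23}\subseteq\Pi_{234}$. This contradicts Lemma~\ref{lem:triangle}(1).

\emph{The graph $O_2$.} Let the loop $\ell$ be at $1$. By Lemma~\ref{lem:lines}(3), $z_\ell\in L_{12}\cap L_{13}\subseteq L_{23}$. But $\{\ell^*,e,f^*\}$ is independent, where $e,f$ are the two edges joining $2$ and $3$.

\emph{The graphs $O_3$ and $O_4$.} Let $\ell,\ell'$ be loops at $1$ and $2$. By Lemma~\ref{lem:lines}(3), $z_\ell\in L_{12}\cap L_{13}$ and $z_{\ell'}\in L_{12}\cap L_{23}$. So both vectors lie in the centre, although $\{\ell^*,\ell'^*\}$ is independent.

\emph{The graph $O_5$.} Let $12,23,34$ be the doubled edges. Use Lemma~\ref{lem:lines}(2) to span each of $L_{12},L_{23},L_{34}$ by an admissible set. Two cycles that meet give a dependent set, so there are nonzero vectors $y\in L_{12}\cap L_{23}$ and $y'\in L_{23}\cap L_{34}$. Two disjoint cycles with one starred edge each give an independent set, so $L_{12}\cap L_{34}=0$. Hence $L_{23}=\langle y,y'\rangle$. Now contract $41$ as in Lemma~\ref{lem:minors}. The edges $12,23,34$ become a triangle, whose centre contains the images of $y$ and $y'$. The image of $L_{23}$ then has dimension at most one, contrary to Lemma~\ref{lem:lines}(1).

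\emph{The graph $O_6$.} Let $12$ be the missing edge and $\ell$ the loop at $1$. After contracting $23$, the edge $13$ has loops at both ends. So $z_\ell\in L_{13}+\langle x_{23}\rangle$ by Lemmas~\ref{lem:minors} and~\ref{lem:lines}(3). Since $\Pi_{134}$ contains $z_\ell$ and $L_{13}$ but not $x_{23}$, we get $z_\ell\in L_{13}$. Symmetrically $z_\ell\in L_{14}$. Thus $z_\ell\in L_{34}\subseteq\Pi_{234}$, which contradicts Lemma~\ref{lem:triangle}(1).
\end{proof}

\section{Constructions}\label{sec:constructions}

\subsection{Two families of isotropic models}

The first construction is the one-row lift of \cite[Prop.~6.1]{Ganguly}. We need it with loops allowed.

\begin{proposition}\label{prop:lift}
If $G$ has no two disjoint cycles and has a nowhere-zero $\F$-flow $\lambda$, then $G$ has an isotropic model over $\F$.
\end{proposition}
\begin{proof}
In $\F^V\oplus\langle q\rangle$ put $x_e=\bd_e$ and $z_e=\lambda_e(\bd_e+q)$. Then $\sum_e x_e\wedge z_e=(\sum_e\lambda_e\bd_e)\wedge q=0$. After the factors $\lambda_e$ are removed, a linear relation among the vectors of an admissible set $S$ is a flow on $G[S]$ whose values on the starred edges sum to zero. If $G[S]$ is a forest, there is no nonzero relation. If it has exactly one cycle, there is one precisely when that cycle has an even number of starred edges. If it has two cycles, the flow space has dimension at least two, so there is a nonzero relation. In this last case the two cycles meet, so $S$ is dependent in $\GraphS{G}$ as well.
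\end{proof}

The second construction joins two lifts, one based at each pole.

\begin{proposition}\label{prop:bipolar}
Let $|\F|>2$. If $G$ is bipolar and has a nowhere-zero $\F$-flow $\lambda$, then $G$ has an isotropic model over $\F$.
\end{proposition}
\begin{proof}
Let $u,v$ be the poles. A component $T$ of $G-\{u,v\}$ has \emph{type $u$} if it has exactly one edge to $v$, and we call this edge $f_T$. Otherwise $T$ has \emph{type $v$}, and $f_T$ is its only edge to $u$. Let $E_u$ consist of the edges incident with components of type $u$, the edges joining $u$ and $v$, and the loops at $u$. Put $E_v=E\setminus E_u$. Choose $\theta\in\F\setminus\{0,1\}$, put $\theta_u=\theta$ and $\theta_v=1+\theta$, and define vectors in $\F^V$ by
\begin{equation}\label{eq:bipolar}
 x_e=\bd_e,\qquad z_e=\lambda_e(\one_p+\theta_p\bd_e)\qquad\text{for } e\in E_p,\ p\in\{u,v\}.
\end{equation}

\emph{Step 1: isotropy.} Put $d_p=\sum_{e\in E_p}\lambda_e\bd_e$. Since $\lambda$ is a flow, $d_u=d_v$. The edges at a vertex other than a pole all lie in the same set $E_p$, so $d_u$ is supported on $\{u,v\}$. Its coordinates sum to zero, so it is a multiple of $\one_u+\one_v$. Therefore
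\[ \sum_e x_e\wedge z_e=d_u\wedge\one_u+d_v\wedge\one_v=d_u\wedge(\one_u+\one_v)=0 . \]

\emph{Step 2: switching.} Let $w$ be a vertex in a component of type $p$. Exchanging $e$ and $e^*$ for all edges $e$ at $w$ preserves the parity of the number of starred edges on each cycle, so it preserves independence in $\GraphS{G}$. It also preserves linear independence of the vectors \eqref{eq:bipolar}. Indeed, consider the linear involution that sends $\one_w$ to $\one_w+\theta_p^{-1}\one_p$ and fixes the other unit vectors. It exchanges $\langle x_e\rangle$ and $\langle z_e\rangle$ for each edge at $w$, and fixes the vectors of all other edges.

For each component $T$, the edges of $T$ together with $f_T$ form a tree with only one vertex outside $T$. Suitable exchanges at vertices of $T$ therefore remove all stars from these edges. So it suffices to consider admissible sets $S$ in which every starred edge is a loop, an edge of $E_u$ at $u$, or an edge of $E_v$ at $v$.

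\emph{Step 3: gains.} Put $\gamma=(1+\theta)/\theta$, so that $\gamma\notin\{0,1\}$. If $e\in E_u$ joins $w\neq u$ to $u$, then $z_e=\lambda_e\theta(\one_w+\gamma\one_u)$. If $e\in E_v$ joins $v$ to $w\neq v$, then $z_e=\lambda_e\theta(\one_v+\gamma\one_w)$. For a loop $e$ at $p$ we have $z_e=\lambda_e\one_p$. Direct the starred edges of $E_u$ towards $u$ and those of $E_v$ away from $v$. Give the starred edges gain $\gamma$ and the unstarred edges gain $1$. Up to nonzero scalars, the vectors of $S$ are then those of Lemma~\ref{lem:gain}.

It remains to show that a cycle $C$ of $G[S]$ has gain $1$ if and only if it has an even number of starred edges. This is clear for loops, and every cycle contains a pole. Suppose that $C$ is not a loop and contains only one pole $p$. Then $C-p$ lies in a component with at least two edges to $p$, which has type $p$. Only the two edges of $C$ at $p$ can be starred. If one is starred, the gain is $\gamma^{\pm1}$; if both are, their gains cancel.

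If $C$ contains both poles, it consists of two paths from $v$ to $u$. Each path has at most one starred edge, and traverses it forwards. So the gain of $C$ is $\gamma^{i-j}$, where $i,j\in\{0,1\}$ are the numbers of starred edges on the two paths. This equals $1$ exactly when $i+j$ is even.
\end{proof}

\subsection{The flows}

The reduction of $4$-cycles in the next proof is due to Catlin \cite{Catlin}.

\begin{lemma}\label{lem:flows}
Let $G$ be bridgeless. If $G$ has no two disjoint cycles, or if some set of at most two vertices meets all its cycles, then $G$ has a nowhere-zero $\mathbb{Z}_2^2$-flow.
\end{lemma}
\begin{proof}
The hypotheses survive contracting an edge and deleting a loop. Take a counterexample with the fewest edges and no isolated vertex. It has no loop. It has no vertex of degree two, since we could contract an edge at such a vertex and extend the resulting flow. So its minimum degree is at least three.

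Suppose first that a shortest cycle $C$ has length at least five. Then $C$ is induced, some vertex lies outside it, and every such vertex has at most one neighbour on $C$. So $G-V(C)$ has minimum degree at least two and contains a cycle. Hence the second hypothesis holds: $G-Z$ is a forest for some $Z$ with $|Z|\le2$. As $G$ is simple with minimum degree at least three, this forest is nonempty and has no isolated vertex. Two of its leaves are then both adjacent to two vertices of $Z$, which gives a $4$-cycle, a contradiction.

So $G$ has a cycle $C$ of length at most four. By minimality, $G/E(C)$ has a nowhere-zero flow. It extends to a flow $\varphi$ on $G$ that is nonzero outside $C$. If some group element is not a value of $\varphi$ on $C$, adding that element around $C$ gives a nowhere-zero flow.

Otherwise $C=v_1v_2v_3v_4$, and we may assume that $v_1v_2$, $v_2v_3$, $v_3v_4$, $v_4v_1$ have the distinct values $0,\alpha,\beta,\alpha+\beta$. The edges with value $\alpha$ or $\alpha+\beta$ form a subgraph with all degrees even. Those outside $C$ therefore form a subgraph whose odd vertices are $v_1,\dots,v_4$, and it contains a path from $v_1$ to some $v_i$ with $i\neq1$. Add $\beta$ along this path and along the path $v_1v_2\cdots v_i$ of $C$. The new flow is still nonzero outside $C$. Its values on $C$ omit $0$ if $i\in\{2,3\}$, and omit $\alpha$ if $i=4$. We finish as before.
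\end{proof}

\section{The structure of graphs without the six minors}\label{sec:structure}

Throughout this section, $G$ is a $2$-connected graph, possibly with loops, that has none of $O_1,\dots,O_6$ as a minor. A \emph{cyclic bond} is a partition $(X,Y)$ of $V$ into two connected sets that both contain cycles. Since $G$ is $2$-connected,
\begin{equation}\label{eq:star}
 \text{for each $w\in X$, every component of $G[X]-w$ has an edge to $Y$.}
\end{equation}

\subsection{One side of a cyclic bond}

For a cyclic block $B$ of $G[X]$ and $w\in V(B)$, let $X_w$ be the vertex set of the component of $G[X]\setminus E(B)$ containing $w$. These sets partition $X$, and each $X\setminus X_w$ is connected. Call $w$ an \emph{attachment} of $B$ if $X_w$ has an edge to $Y$. By \eqref{eq:star}, $X_w=\{w\}$ if $w$ is not an attachment.

\begin{lemma}\label{lem:side}
Let $(X,Y)$ be a cyclic bond and $B$ a cyclic block of $G[X]$. Then $B$ has exactly two attachments. They can be named $a,b$ so that
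\begin{enumerate}
\item $G[X\setminus X_b]$ is a tree with exactly one edge to $Y$;
\item every component of $G[X_b]-b$ is a tree with exactly one edge to $b$ or exactly one edge to $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at least two attachments, because $G$ is $2$-connected. Suppose that there are three. Any three vertices of a $2$-connected graph lie in distinct branch sets of a triangle minor: take a cycle through two of them and, if it misses the third, two paths from the third to the cycle that share only their first vertex. Enlarge these branch sets in $B$ by the corresponding sets $X_w$. Together with $Y$ they give $O_1$. So there are exactly two attachments $a,b$.

\emph{Step 1: the inside of $B$.} Let $T$ be the vertex set of a component of $B-\{a,b\}$. It has edges to both $a$ and $b$. We claim that $B$ has an $a$--$b$ path avoiding $T$. If not, two internally disjoint $a$--$b$ paths of $B$ both have nonempty interiors in $T$. Split $T$ into connected sets $T_1,T_2$, each containing one of these interiors. Then $T_1$, $T_2$, $X_a\cup Y$, $X_b$ give $O_1$.

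Let $I$ be the interior of an $a$--$b$ path of $B$ avoiding $T$. Then:
\begin{enumerate}
\item[(i)] $G[T]$ is a tree. Otherwise $T$, $Y$, $X_a\cup I$, $X_b$ give $O_6$, with loops at $T$ and $Y$.
\item[(ii)] $T$ has exactly one edge to $a$ or exactly one edge to $b$. Otherwise $T$, $X_a\cup I\cup Y$, $X_b$ give $O_2$. Here the last two sets are joined by the last edge of the path and by an edge from $Y$ to $X_b$.
\end{enumerate}

\emph{Step 2: proof of \textup{(1)}.} Call $a$ \emph{cyclic} if $X\setminus X_b$ contains a cycle, and \emph{thick} if $X_a$ has at least two edges to $Y$. Define the same terms for $b$ symmetrically. We must show that one of $a,b$ has neither property. Note that each of $a,b$ is incident with at least two edges of $B$.

If both are thick, then $X_a$, $X\setminus X_a$, $Y$ give $O_2$. If $a$ is thick and $b$ is cyclic, the same three sets give $O_4$, with loops at $X\setminus X_a$ and $Y$. The case where $b$ is thick and $a$ is cyclic is symmetric.

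Suppose that both are cyclic. By (i), either $X_a$ contains a cycle, or some component $T_a$ of $B-\{a,b\}$ has two edges to $a$. Put $T_a=\emptyset$ in the first case, and define $T_b$ in the same way. By (ii), the connected sets $X_a\cup T_a$ and $X_b\cup T_b$ are disjoint, and each contains a cycle. Extend them to a partition of $X$ into two connected sets. Together with $Y$, these give $O_3$.

So we may assume that $a$ is neither cyclic nor thick, which is (1).

\emph{Step 3: proof of \textup{(2)}.} Let $Z$ be a component of $G[X_b]-b$. It has an edge to $b$, and by \eqref{eq:star} an edge to $Y$. The set $X\setminus Z$ is connected, contains $B$, and has an edge to $Y$ from $X_a$. Consider the branch sets $Z$, $X\setminus Z$, $Y$. They give $O_3$ if $Z$ contains a cycle. They give $O_4$ if $Z$ has at least two edges to $b$ and at least two edges to $Y$.
\end{proof}

\begin{corollary}\label{cor:pole}
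For every cyclic bond $(X,Y)$ there is a vertex $v\in X$ such that each component of $G[X]-v$ is a tree with exactly one edge to $v$ or exactly one edge to $Y$.
\end{corollary}
\begin{proof}
If $G[X]$ has a cyclic block, take $v=b$ in Lemma~\ref{lem:side}. Otherwise $G[X]$ is a tree with at least one loop added. Let $v$ carry a loop. Each component $Z$ of $G[X]-v$ has exactly one edge to $v$. This edge is not a bridge of $G$, so both $Z$ and $X\setminus Z$ have edges to $Y$. If $Z$ contained a loop, then $Z$, $X\setminus Z$, $Y$ would give $O_3$.
\end{proof}

\subsection{Joining the two sides}

\begin{lemma}\label{lem:twocut}
If $G$ is loopless and has a cyclic bond $(X,Y)$ with exactly two edges between $X$ and $Y$, then $G$ is bipolar.
\end{lemma}
\begin{proof}
Choose cyclic blocks $B$ of $G[X]$ and $B'$ of $G[Y]$. Name their attachments $a,b$ and $a',b'$ so that one edge of the bond joins $X_a$ to $Y_{a'}$ and the other joins $X_b$ to $Y_{b'}$. This naming need not agree with that of Lemma~\ref{lem:side}.

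Suppose that $X_a$ contains a cycle. By Lemma~\ref{lem:side}, $G[X_a]-a$ is a forest, so one of its components $Z$ has two edges to $a$. By \eqref{eq:star}, $Z$ is incident with the edge to $Y_{a'}$. The branch sets
\[ Y\setminus Y_{a'},\qquad Y_{a'}\cup Z,\qquad X_a\setminus Z,\qquad X\setminus X_a \]
then give $O_5$: consecutive sets are joined by at least two edges, and the last is adjacent to the first. So $G[X_a]$ is a tree, and by symmetry so are $G[X_b]$, $G[Y_{a'}]$ and $G[Y_{b'}]$. Since $G$ has no vertex of degree one, $G$ is the union of $B$, $B'$, an $a$--$a'$ path $P$ and a $b$--$b'$ path $Q$. The paths are disjoint and meet $B\cup B'$ only in their ends.

The graphs $B-b$ and $B'-b'$ do not both contain cycles, since otherwise $(B-b)\cup(P-a')$, $B'-b'$ and $Q$ give $O_4$. Likewise $B-a$ and $B'-a'$ do not both contain cycles. By Lemma~\ref{lem:side}(1), one of $B-a$, $B-b$ is a tree, and so is one of $B'-a'$, $B'-b'$. It follows that $B-b$ and $B'-a'$ are both trees, or that $B-a$ and $B'-b'$ are both trees.

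By symmetry assume the former. The components of $G-\{b,a'\}$ are the tree $(B-b)\cup(P-a')$, which has exactly one edge to $a'$, and the tree $(B'-a')\cup(Q-b)$, which has exactly one edge to $b$.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $G$ be a $2$-connected graph with none of $O_1,\dots,O_6$ as a minor. If $G$ has two disjoint cycles, then $G$ is bipolar.
\end{theorem}
\begin{proof}
Suppose that there is a loop at a vertex $u$. One of the two disjoint cycles avoids $u$, so $(V\setminus\{u\},\{u\})$ is a cyclic bond. Corollary~\ref{cor:pole} supplies the second pole.

Now let $G$ be loopless. The two disjoint cycles extend to a cyclic bond; choose a cyclic bond $(X,Y)$ with $|X|$ minimum. Apply Corollary~\ref{cor:pole} to both sides to get $v\in X$ and $u\in Y$. If a component of $G[X]-v$ had only one edge to $v$, then by \eqref{eq:star} moving it to $Y$ would give a cyclic bond with smaller $X$. So every component of $G[X]-v$ has at least two edges to $v$ and exactly one edge to $Y$.

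Hence every component $K$ of $G-\{u,v\}$ is a tree of one of two kinds. Either $K$ is a component of $G[X]-v$ with exactly one edge to $u$, or $K$ consists of a component $T'$ of $G[Y]-u$ and some components of $G[X]-v$, each joined to $T'$ by its only edge to $Y$. Consider the second kind. If $T'$ has exactly one edge to $u$, then so does $K$. Otherwise $T'$ has at least two edges to $u$ and exactly one edge $f$ to $X$. If $f$ ends at $v$, then $K=T'$ has exactly one edge to $v$.

Thus $u$ and $v$ are poles, unless some component $K$ consists of two trees $T,T'$ joined by an edge $f$, where $T$ has at least two edges to $v$, $T'$ has at least two edges to $u$, and no other edges leave $K$. In that case every component of $G-K$ contains $u$ or $v$. Since $f$ is not a bridge, $G-K$ is connected. Partition its vertex set into connected sets $R_u\ni u$ and $R_v\ni v$. If at least two edges join $R_u$ and $R_v$, then $T$, $R_v$, $R_u$, $T'$ give $O_5$. So there is only one such edge. Then $(T\cup R_v,\,T'\cup R_u)$ is a cyclic bond with exactly two edges, and Lemma~\ref{lem:twocut} applies.
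\end{proof}

\section{The classification}\label{sec:classification}

\subsection{The two main theorems}

\begin{theorem}\label{thm:main}
Let $G$ be a graph, and let $\F$ be a field of characteristic $2$ with $|\F|>2$. The following are equivalent.
\begin{enumerate}
\item $\GraphS{G}$ is $\F$-representable.
\item $G$ has a model over $\F$, not necessarily isotropic.
\item $G$ has none of $O_1,\dots,O_6$ as a minor.
\item For every cyclic block $B$ of $G$, the graph $B^+$ has no two disjoint cycles or is bipolar.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:isotropic} gives (1)$\Rightarrow$(2). Lemma~\ref{lem:minors} and Theorem~\ref{thm:obstructions} give (2)$\Rightarrow$(3). Each $B^+$ is a $2$-connected minor of $G$, so Theorem~\ref{thm:structure} gives (3)$\Rightarrow$(4).

Assume (4). By Lemma~\ref{lem:flows}, each $B^+$ has a nowhere-zero $\mathbb{Z}_2^2$-flow. Since $(\F,+)$ contains $\mathbb{Z}_2^2$, it has a nowhere-zero $\F$-flow. By Proposition~\ref{prop:lift} or~\ref{prop:bipolar}, it has an isotropic model. Proposition~\ref{prop:blocks} and Lemma~\ref{lem:isotropic} now give (1).
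\end{proof}

\begin{theorem}\label{thm:binary}
For every graph $G$ the following are equivalent.
\begin{enumerate}
\item $\GraphS{G}$ is $\F_2$-representable.
\item All degrees in $G^\circ$ are even, and $G$ has no $O_0$ minor.
\item Every cyclic block $B$ of $G$ is Eulerian, and $B^+$ has no two disjoint cycles.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:ganguly}(1), Lemmas~\ref{lem:isotropic} and~\ref{lem:minors}, and Theorem~\ref{thm:obstructions}.

Assume (2). The edges of $G^\circ$ can be partitioned into cycles, each of which lies in one cyclic block. So the cyclic blocks are Eulerian. Two disjoint cycles of $B^+$ would extend to a partition of its vertex set into two connected sets containing cycles. As $B^+$ is bridgeless, at least two edges would join these sets, giving an $O_0$ minor. So (3) holds.

Assume (3). The all-ones vector is an $\F_2$-flow on each $B^+$. Propositions~\ref{prop:lift} and~\ref{prop:blocks} and Lemma~\ref{lem:isotropic} give (1).
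\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:minimal}
Let $\charF=2$ and $|\F|>2$. The graphs $G$ for which $\GraphS{G}$ is $\F$-representable form a minor-closed class, whose excluded minors are exactly $O_1,\dots,O_6$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to check that none of the six is a minor of another. The five graphs other than $O_3$ are connected, pairwise non-isomorphic, and have seven edges each. The graph $O_3$ has six edges and three disjoint cycles, and none of the other five has three disjoint cycles.
\end{proof}

\begin{corollary}\label{cor:fields}
Let $G$ be a graph. In this statement, fields may have any characteristic.
\begin{enumerate}
\item $\GraphS{G}$ is representable over some field if and only if it is representable over $\F_3$ or $\F_4$. It is representable over every field if and only if it is representable over $\F_2$ and $\F_3$.
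\item If $G$ is simple, then $\GraphS{G}$ is representable over some field if and only if $G$ has none of $O_1,\dots,O_6$ as a minor.
\item For every field $\F$, one can decide in polynomial time whether $\GraphS{G}$ is $\F$-representable.
\end{enumerate}
\end{corollary}
\begin{proof}
Item (1) follows from Theorems~\ref{thm:ganguly}(2) and~\ref{thm:main}, since a representation over $\F_2$ is one over every field of characteristic $2$. For (2), note also that a simple graph satisfying the condition of Theorem~\ref{thm:ganguly}(2) is a forest.

For (3), the condition of Theorem~\ref{thm:ganguly}(2) is easily tested. In characteristic $2$, compute the graphs $B^+$ and use Theorem~\ref{thm:main}(4) or~\ref{thm:binary}(3). Bipolarity is tested by trying all pairs of vertices. The existence of two disjoint cycles can be tested in polynomial time \cite{Bodlaender}.
\end{proof}

\begin{remark}[Ganguly's questions]\label{rem:questions}
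In \cite{Ganguly}, two disjoint cycles of length $2$ or $3$ are called \emph{rigidly linked} if some cycle shares an edge with both, and the vertices common to all such cycles lie on one of the two. Question~9.1 there asks whether every graph that fails over a field of characteristic $2$ with at least eight elements can be contracted to one with a rigidly linked pair. The graph $O_5$ shows that this is false. Its only two disjoint cycles are linked only by $4$-cycles through all four vertices, and its proper contractions have at most three vertices.

Question~9.2 asks whether, in characteristic $2$ with $|\F|\ge4$, representability survives identifying a vertex of two graphs or joining them by a bridge. Neither operation preserves it. Both $\GraphS{K_4}$ and $\GraphS{K_3}$ are representable, but either way of joining $K_4$ to $K_3$ creates an $O_1$ minor.

Question~9.3 asks whether $\F_4$-representability is NP-hard. By Corollary~\ref{cor:fields}(3) it is not, unless $\mathrm{P}=\mathrm{NP}$.
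\end{remark}

\subsection{Marked vertices}

For $R\subseteq V$, the symplectic matroid $\GraphS{G,R}$ of \cite[Sec.~8.2]{Ganguly} is defined like $\GraphS{G}$, except that every component of $G[S]$ meeting $R$ must be a tree with exactly one vertex in $R$. Let $G_R$ be obtained from $G-R$ by adding a loop $\ell_h$ at $w$ for each edge $h$ that joins a vertex $w\notin R$ to $R$.

\begin{corollary}\label{cor:marked}
If $\charF=2$, then $\GraphS{G,R}$ is $\F$-representable if and only if $\GraphS{G_R}$ is.
\end{corollary}
\begin{proof}
An admissible set is independent in $\GraphS{G,R}$ if and only if it uses no edge with all its ends in $R$, and replacing each $h$ or $h^*$ by $\ell_h^*$ gives an independent set of $\GraphS{G_R}$. So an isotropic model of $G_R$ yields one of $\GraphS{G,R}$: put $x_h=z_h=z_{\ell_h}$, and give zero vectors to the edges inside $R$.

Conversely, an isotropic model of $\GraphS{G,R}$ yields a model of $G_R$ with $x_{\ell_h}=0$ and $z_{\ell_h}=z_h$. If $|\F|>2$, Theorem~\ref{thm:main} finishes the proof.

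Let $\F=\F_2$. A component of $G_R$ whose only cycle is a loop $\ell_h$ has an isotropic model by Proposition~\ref{prop:blocks}. We may discard such components: factor out the vectors $x_e$ of the corresponding edges of $G$, including $h$. This preserves \eqref{eq:isotropy} and the model on the other edges. Each remaining $h$ lies in a minimal dependent admissible set, and replacing $h$ by $h^*$ gives another one. Over $\F_2$ both $x_h$ and $z_h$ equal the sum of the other vectors in this set. Hence $x_h\wedge z_h=0$, and the model of the remaining components of $G_R$ is isotropic.
\end{proof}

\section{Open problems}\label{sec:open}

Theorems~\ref{thm:ganguly}(2), \ref{thm:main} and~\ref{thm:binary} decide the representability of $\GraphS{G}$ for every graph and every field. Two related problems remain.

\begin{question}
For which pairs $(G,R)$ is $\GraphS{G,R}$ representable over a given field of characteristic $\neq2$? The proof of Corollary~\ref{cor:marked} does not apply there, because a model need not lead to an isotropic one.
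\end{question}

\begin{question}
Over fields larger than $\F_2$, a symplectic matroid can have representations that give different codes; see \cite{GangulyCodes}. Which minimum distances occur among the representations of $\GraphS{G}$ for the graphs of Theorem~\ref{thm:main}?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bodlaender} H.L. Bodlaender, On disjoint cycles, Internat. J. Found. Comput. Sci. 5 (1994) 59--68.

\bibitem{BGW} A.V. Borovik, I.M. Gelfand, N. White, Coxeter Matroids, Birkh\"auser, Boston, 2003.

\bibitem{Catlin} P.A. Catlin, Double cycle covers and the Petersen graph, J. Graph Theory 13 (1989) 465--483.

\bibitem{Chow} T.Y. Chow, Symplectic matroids, independent sets, and signed graphs, Discrete Math. 263 (2003) 35--45.

\bibitem{Ganguly} S. Ganguly, Representability of graphical symplectic matroids, arXiv:2611.01241 (2026).

\bibitem{GangulyCodes} S. Ganguly, Symplectic matroids, stabilizer codes, and quantum secret-sharing, arXiv:2611.27300 (2026).

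\bibitem{Gerards} A.M.H. Gerards, Graphs and Polyhedra: Binary Spaces and Cutting Planes, CWI Tract 73, Amsterdam, 1990.

\bibitem{Pagano} S.R. Pagano, Separability and representability of bias matroids of signed graphs, Ph.D. thesis, Binghamton University, 1998.

\bibitem{Sarvepalli} P. Sarvepalli, Quantum codes and symplectic matroids, arXiv:1104.1171 (2011).

\bibitem{SlilatyQin} D. Slilaty, H. Qin, Decompositions of signed-graphic matroids, Discrete Math. 307 (2007) 2187--2199.

\bibitem{ZasSigned} T. Zaslavsky, Signed graphs, Discrete Appl. Math. 4 (1982) 47--74.

\bibitem{ZasIV} T. Zaslavsky, Biased graphs IV: Geometrical realizations, J. Combin. Theory Ser. B 89 (2003) 231--297.

\end{thebibliography}

\end{document}
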